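\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\card}{\operatorname{Card}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hatm}{\widehat{m}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\tS}{\widetilde{\Sigma}_{\#}}

\title{Blow-ups Inside Reflection Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davis, Januszkiewicz and Scott found a presentation for the ``mock
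reflection group'' acting on the universal cover of a blown-up
reflection tiling, and proved that this cover can be completed to a
CAT($0$) complex. We give a short proof, valid for all admissible
blow-ups, by placing the cover inside an ordinary reflection tiling of
finite rank. The larger tiling is defined by an explicit formula. It
follows that all of these groups are linear. We also recover the
classification of the permutohedral and associahedral examples, with a
correction in dimension three.
\end{abstract}

\maketitle

\section{Introduction}

Suppose $(W,S)$ is a Coxeter system of finite rank, $\cP$ is a
simplicial complex of spherical subsets of $S$, and $\Sigma$ is the
complex with one Coxeter cell for each coset $wW_T$, $T\in\cP$. Blowing
up the cells whose types lie in an admissible set $\cR\subset\cP$
produces a new $W$-complex $\Sigma_{\#}$. (Definitions are recalled in
Section~\ref{s:blowup}.) The lifts of elements of $W$ to the universal
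cover $\tS$ form a group $A$. The cactus groups arise in this way, and
so, when $\cR$ is empty, do all Coxeter groups.

Let $S_{\#}$ consist of the members of $\cR$ and the singletons in $S$,
ordered by inclusion, and let $w_v$ be the longest element of $W_v$.
Write $u\perp v$ if $u,v\in S_{\#}$ are incomparable and
$u\cup v\in\cP-\cR$; in this case let $m(u,v)$ be the order of
$w_uw_v$. For $u<v$, put $j_vu=w_vuw_v$.

\begin{main}
The following hold for every admissible $\cR$.
\begin{enumerate}
\item[(1)] $A$ is presented by generators $\alpha_v$, $v\in S_{\#}$,
and relations
\[\begin{array}{lll}
\mathrm{(R0)}&\alpha_v^2=1,&\\
\mathrm{(R1)}&(\alpha_u\alpha_v)^{m(u,v)}=1&\mbox{if $u\perp v$,}\\
\mathrm{(R2)}&\alpha_v\alpha_u\alpha_v=\alpha_{j_vu}&\mbox{if $u<v$.}
\end{array}\]
The kernel of $A\rightarrow W$, $\alpha_v\mapsto w_v$, is
$\pi_1(\Sigma_{\#})$.
\item[(2)] $\tS$ embeds equivariantly in a CAT($0$) Coxeter cell
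complex $Y$ with the same $2$-skeleton, on which $A$ acts properly and
cocompactly by isometries.
\item[(3)] A subgroup of finite index in $A$ embeds in a finitely
generated Coxeter group. In particular, $A$ is linear.
\end{enumerate}
\end{main}

Statements (1) and (2) are due to Davis, Januszkiewicz and Scott
\cite[Theorem 4.7.2, Section 5.7, Corollary 5.9.4]{DJS2}. Their proof
starts from the description of links by nested sets in \cite{DJS1}. It
develops a theory of framings and holonomy, attaches possibly singular
cells to obtain an orbihedron, and then applies the developability
theorem for nonpositively curved orbihedra. Other treatments are now
available when the cells are cubes \cite{Sc,G1,G2}, but for general
$\cR$ we know of no other proof, and the recent paper \cite{KP} relies
on the original one. Linearity is left open in
\cite[Section 6.2]{DJS2}. Yu \cite{Y} proved it for minimal blow-ups
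with $W$ finite; the general case appears to be new.

The idea of our proof can be seen in the minimal blow-up for the
symmetric group on four letters, with $S=\{1,2,3\}$. The involution
$j_{\{1,2\}}$ exchanges $\{1\}$ and $\{2\}$. It fails to be a symmetry
of the presentation, because $\alpha_{\{3\}}$ commutes with
$\alpha_{\{1\}}$ and is unrelated to $\alpha_{\{2\}}$. So we adjoin a
second copy of $\{3\}$ that has the opposite behavior, and let the
involution exchange the two copies. Lemma~\ref{lem:key} does this for
all the $j_v$ at once, using finitely many copies, in such a way that
the extended involutions satisfy (R0)--(R2). Each mock reflection is
then the product of a reflection and a diagram automorphism in a larger
Coxeter group. The cells missing from $\tS$ are already present in the
reflection tiling of that group, so nothing has to be attached, and no
framings, orbihedra or new normal forms are needed.

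Several ingredients are borrowed. Sending a generator to a reflection
times an automorphism, and proving injectivity by lifting elementary
moves, is the method of Mostovoy \cite{Mos} and Yu \cite{Y}; see also
\cite{BCL,G1}. They use a right-angled group with generators indexed
by conjugates of special subgroups of $W$. The case in which no new
generators are needed is essentially \cite[Section 5.6]{DJS2}. Our
generators are pairs consisting of a point and a function, as in the
proof by Hubi\v{c}ka, Kone\v{c}n\'y and Ne\v{s}et\v{r}il \cite{HKN} of
Hrushovski's theorem \cite{Hr} on extending partial automorphisms of
graphs. What we add is a choice of extensions that obeys the relations
of $A$. The last step in the proof of (1) is the usual Cayley complex
argument, as in \cite{DJS2}.

The Main Theorem is proved in
Sections~\ref{s:blowup}--\ref{s:embedding}. From \cite{DJS1,DJS2} we
take only the definition of the blow-up. Sections~\ref{s:permuto} and
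\ref{s:assoc} treat the classification of permutohedral and
associahedral tilings. We do not reprove the results of \cite{DJS2} on
arbitrary framed complexes or on quasi-isometries, and we do not decide
whether the particular representation constructed there is faithful.
References to \cite{DJS2} are to the arXiv version.

\section{The blow-up of a reflection tiling}\label{s:blowup}

\subsection{Coxeter cells}
A subset $T\subset S$ is {\em spherical} if it generates a finite group
$W_T$. The {\em Coxeter cell} $Z_T$ is then the convex hull of the
$W_T$-orbit of the point of the fundamental chamber at distance $1$
from all its walls. Its faces correspond to cosets of special
subgroups, and its $1$-skeleton is the Cayley graph of $(W_T,T)$. Any
two edges at a vertex span a $2$-face, around which their labels
alternate. Conjugation by the longest element $w_T$ permutes $T$, and
the antipodal map of $Z_T$ acts on vertices by $w\mapsto ww_T$.

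The cells $wZ_T$, for $w\in W$ and $T$ spherical, form the {\em
complete reflection tiling}, or Davis complex, $\Sigma(W,S)$. We use
three classical theorems.
\begin{itemize}
\item (Tits; \cite[Theorem 3.4.2]{D}.) A word in $S$ that represents
$1$ can be reduced to the empty word by deleting subwords $ss$ and
replacing alternating subwords $sts\cdots$, of length the order of
$st$, by $tst\cdots$.
\item (Moussong; \cite[Theorem 12.3.3]{D}.) $\Sigma(W,S)$ is CAT($0$).
\item (Cartan--Hadamard; \cite[II.4.1]{BH}.) A complete, simply
connected, locally CAT($0$) length space is CAT($0$).
\end{itemize}

\subsection{The complex $\Sigma_{\#}$}
Let $\cP$ be a family of spherical sets that contains the singletons
and is closed under taking subsets. Let $\Sigma$ be the union of the
cells $wZ_T$ with $T\in\cP$. Let $\cR\subset\cP$ consist of sets with
at least two elements. (Blowing up an edge has no effect.) For
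$T\in\cP$, let $T_1,\ldots,T_k$ be the maximal members of $\cR$
contained in $T$, and let $T_0$ be the rest of $T$. We call
$T_0,\ldots,T_k$ the {\em parts} of $T$.

\begin{definition}
$\cR$ is {\em admissible} if
\begin{enumerate}
\item[(A1)] for $T\in\cR$, conjugation by $w_T$ permutes the members of
$\cR$ contained in $T$, and
\item[(A2)] for $T\in\cP$, distinct parts of $T$ are disjoint and
commute elementwise.
\end{enumerate}
\end{definition}

The {\em blow-up} $\Sigma_{\#}$ \cite[Section 3.2]{DJS2} is the Coxeter
cell complex with vertex set $W$ obtained by replacing the cells of
$\Sigma$, equivariantly and in order of increasing dimension, by
\[(Z_T)_{\#}=\begin{cases}
\bigl((\partial Z_T)_{\#}\times[-1,1]\bigr)/(x,t)\sim(a_{\#}x,-t)
&\mbox{if $T\in\cR$,}\\
Z_{T_0}\times(Z_{T_1})_{\#}\times\cdots\times(Z_{T_k})_{\#}
&\mbox{if $T\notin\cR$.}\end{cases}\]
Here $a_{\#}$ is induced by the antipodal map, and in the first case
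$(\partial Z_T)_{\#}$ is identified with the level $t=1$.

Extend the notation of the introduction as follows. Put $m(v,v)=1$, put
$m(u,v)=2$ if $u<v$ or $v<u$, and put $m(u,v)=\infty$ if $u,v$ are
incomparable and $u\not\perp v$. This makes $m$ a Coxeter matrix on
$S_{\#}$. Put $j_vu=u$ unless $u<v$. By (A1), $j_v$ is a permutation of
$S_{\#}$.

If $u\perp v$, then each member of $\cR$ in $u\cup v$ lies in one of
its parts $T_1,\ldots,T_k$, and these are disjoint proper subsets of
$u\cup v$. Hence:
\begin{equation}\label{eq:parts}
\mbox{$u$ and $v$ are singletons, or are the two nonempty parts of
$u\cup v$.}
\end{equation}

\subsection{The cells at a vertex}\label{ss:cells}
A cell of $\Sigma_{\#}$ containing $1$ lies in $(Z_T)_{\#}$, and not in
$(\partial Z_T)_{\#}$, for a unique $T\in\cP$, its {\em carrier}. By
the definition above, the cells at $1$ with carrier $T$ are
\begin{enumerate}
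\item[(I)] for $T\in\cR$, the prisms with ends $C'$ and $a_{\#}C'$, one
for each cell $C'$ at $1$ whose carrier is a proper subset of $T$;
\item[(II)] for $T\notin\cR$, the products
$Z_{T_0}\times C_1\times\cdots\times C_k$, where $C_i$ is a cell at $1$
with carrier $T_i$.
\end{enumerate}
In particular, there is one edge at $1$ for each $v\in S_{\#}$, and it
ends at $w_v$. The $w_v$ are distinct involutions, so we may say that
the edge $\{w,ww_v\}$ has {\em type} $v$. For a cell $C$ at $1$, let
$E(C)$ be the set of types of its edges at $1$.

\begin{lemma}\label{lem:cells}
A cell $C$ at $1$ is determined by $E(C)$. Distinct $u,v\in S_{\#}$
span a $2$-cell if and only if $m(u,v)<\infty$. This cell is a
$2m(u,v)$-gon, and the types of its sides are $u,v,u,v,\ldots$ if
$u\perp v$, and $u,v,j_vu,v$ if $u<v$.
\end{lemma}

\begin{proof}
In (I), $E(C)=E(C')\cup\{T\}$. In (II), $E(C)$ consists of the
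singletons in $T_0$ and the members of the $E(C_i)$. By induction, the
union of the members of $E(C)$ is the carrier. So $E(C)$ determines $T$
and then $E(C')$ or the $E(C_i)$; by induction it determines $C$.

A $2$-cell of kind (I) is the prism with carrier $v$ on an edge of type
$u<v$. Its vertices are $1$, $w_u$, $w_uw_v=w_vw_{j_vu}$ and $w_v$. A
$2$-cell of kind (II) is either a polygon $Z_{\{s,t\}}$ or the product
of two edges whose types are the nonempty parts of $T$. By
\eqref{eq:parts}, these correspond exactly to the pairs $u\perp v$.
\end{proof}

\subsection{The group $A$}
We can now prove the first statement.

\begin{proof}[Proof of the Main Theorem, part (1)]
Lift the types to $\tS$ and choose a base vertex over $1$. The group
$A$ preserves types and is simply transitive on vertices. Let
$\alpha_v$ carry the base vertex to its neighbor along the edge of type
$v$; it is a lift of $w_v$. The path from the base vertex with types
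$v_1,\ldots,v_k$ is closed exactly when
$\alpha_{v_1}\cdots\alpha_{v_k}=1$. Since $\tS$ is simply connected,
all relations therefore follow from those given by backtracks and by
boundaries of $2$-cells. By Lemma~\ref{lem:cells} these are
(R0)--(R2). The kernel of $A\rightarrow W$ is the group of deck
transformations.
\end{proof}

\section{Extending the gluing involutions}\label{s:extension}

\subsection{Gluing systems}
Let $V$ be a finite poset with a Coxeter matrix $m$. Write $u\perp v$
if $u,v$ are incomparable and $m(u,v)<\infty$, and let
$\St(v)=\{u\mid m(u,v)<\infty\}$.

\begin{definition}
Permutations $j_v$ of $V$, one for each $v\in V$, form a {\em gluing
system} if the following hold.
\begin{enumerate}
\item[(G1)] If $u<v$, then $m(u,v)=2$. If $2<m(u,v)<\infty$, then $u$
and $v$ are minimal.
\item[(G2)] If $y<u$ and $u\perp v$, then $y\perp v$.
\item[(G3)] $j_v^2=1$, and $j_v$ moves only elements of $V_{<v}$. It
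preserves the order on $V_{<v}$ and the matrix $m$ on $\St(v)$.
\item[(G4)] If $u<v$, then $j_vj_uj_v=j_{j_vu}$.
\end{enumerate}
\end{definition}

\begin{lemma}
The permutations $j_v$ of $S_{\#}$ form a gluing system.
\end{lemma}

\begin{proof}
Suppose $u\perp v$ and $u\in\cR$. By \eqref{eq:parts} and (A2), $u$ and
$v$ are disjoint and commute, so $m(u,v)=2$. This gives (G1). If $y<u$,
then $y\cup v$ belongs to $\cP$ and meets both parts of $u\cup v$, so
it is not in $\cR$. Thus $y\perp v$, which is (G2), and moreover
$m(y,v)=2$.

By (A1), $j_v$ preserves inclusion and $m$ below $v$. Any other
$u\in\St(v)$ satisfies $u\geq v$ or $u\perp v$, so $m(y,u)=2$ for all
$y<v$. This gives (G3). Finally, (G4) follows from
$w_vw_uw_v=w_{j_vu}$.
\end{proof}

\subsection{The larger Coxeter matrix}
The next lemma is the main step.

\begin{lemma}\label{lem:key}
For any gluing system there are a finite set $\hV\supset V$, a Coxeter
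matrix $\hatm$ on $\hV$ extending $m$, and automorphisms $g_v$ of
$(\hV,\hatm)$, $v\in V$, such that $g_v=j_v$ on $\St(v)$ and the $g_v$
satisfy {\rm(R0)--(R2)}.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the finite set consisting of $\infty$ and the
off-diagonal entries of $m$. Give it any abelian group structure; all
sums below are taken in this group. Let $m_y:V\rightarrow\Lambda$ be
the row of $m$ indexed by $y$, with its diagonal entry replaced by the
zero of $\Lambda$. Put $\hV=V\times\Lambda^V$ and identify $y\in V$
with $(y,0)$. For distinct elements of $\hV$, set
\[\hatm\bigl((y,f),(z,h)\bigr)=\begin{cases}
m(y,z)+f(z)+h(y)&\mbox{if $y\neq z$,}\\
\infty&\mbox{if $y=z$.}\end{cases}\]
Define
\[g_v(y,f)=\begin{cases}
(j_vy,\ f\circ j_v)&\mbox{if $y<v$,}\\
(y,\ (f+m_y)\circ j_v-m_y)&\mbox{otherwise.}\end{cases}\]
The second formula is composition with $j_v$ in the coordinate
$f+m_y$. So $g_v^2=1$, which is (R0). If $y\in\St(v)$ and $y\not<v$,
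then $m_y\circ j_v=m_y$ by (G3). Hence {\em the first formula holds
for all $y\in\St(v)$}, and in particular $g_v=j_v$ on $\St(v)$.

{\em The matrix is preserved.} Let $y\neq z$. If both or neither of
$y,z$ are below $v$, then $g_v$ changes none of the three terms
$m(y,z)$, $f(z)$, $h(y)$. If $y<v$ and $z\not<v$, the new sum is
\[m(j_vy,z)+f(z)+\bigl(h(y)+m(z,y)-m(z,j_vy)\bigr),\]
which equals the old one.

{\em Relation} (R1). Let $u\perp v$. If $m(u,v)>2$, then $u$ and $v$
are minimal and $g_u=g_v=1$. Otherwise we must show that $g_u$ and
$g_v$ commute. By (G2) nothing lies below both $u$ and $v$, so $j_u$
and $j_v$ commute. For $y$ in the invariant set $V_{<u}\cup V_{<v}$,
which lies in $\St(u)\cap\St(v)$, both maps are given by the first
formula. For all other $y$, both are given by the second. In either
case they commute.

{\em Relation} (R2). Let $u<v$ and $u'=j_vu$. We check that
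$g_vg_u=g_{u'}g_v$ at $(y,f)$. If $y<u$, only the first formula occurs,
and if $y\not<v$, only the second. In both cases (G4) gives the result.
Otherwise $y<v$ and $y\not<u$. With $y'=j_vy$, the two sides are
\begin{gather*}
\bigl(y',\ f\circ j_uj_v+(m_y\circ j_u-m_y)\circ j_v\bigr),\\
\bigl(y',\ f\circ j_vj_{u'}+(m_{y'}\circ j_{u'}-m_{y'})\bigr).
\end{gather*}
The terms involving $f$ agree, since $j_uj_v=j_vj_{u'}$. The remaining
terms vanish outside $V_{<v}$. They agree on $V_{<v}$, since there
$m_{y'}=m_y\circ j_v$ by (G3).
\end{proof}

\section{The embedding in a reflection tiling}\label{s:embedding}

In \ref{ss:graph} and \ref{ss:Y}, $A$ denotes the group presented by
(R0)--(R2) for an arbitrary gluing system, and $\hV$, $\hatm$, $g_v$
are any data satisfying the conclusion of Lemma~\ref{lem:key}. Let
$\hW$ be the Coxeter group with generating set $\hV$ and matrix
$\hatm$, and let $G$ be the finite group of automorphisms of
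$(\hV,\hatm)$. Then $\hW\rtimes G$ acts isometrically on
$\hS=\Sigma(\hW,\hV)$, and $G$ is the stabilizer of the vertex $1$.

\subsection{The Cayley graph}\label{ss:graph}

\begin{lemma}\label{lem:embed}
The formula $\theta(\alpha_v)=vg_v$ defines a homomorphism
$\theta:A\rightarrow\hW\rtimes G$, and the orbit map
$\delta(a)=\theta(a)\cdot1$ is injective.
\end{lemma}

\begin{proof}
Since $g_v$ fixes $v$, we have $(vg_v)^2=1$. If $u\perp v$, then $g_u$
and $g_v$ fix both $u$ and $v$, so
$(ug_uvg_v)^k=(uv)^k(g_ug_v)^k$, which is $1$ for $k=m(u,v)$. If $u<v$
and $u'=j_vu$, then
\[(vg_v)(ug_u)(g_vv)=v\,u'g_{u'}\,v=u'g_{u'},\]
because $v$ commutes with $u'$ and with $g_{u'}$. So $\theta$ is a
homomorphism.

Write $\theta(a)=\delta(a)g(a)$ with $g(a)\in G$. In the Cayley graph
$\Gamma$ of $A$, give the edge $\{a,a\alpha_v\}$ of type $v$ the {\em
color} $g(a)(v)\in\hV$. This is independent of the choice of endpoint,
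and $\delta$ maps an edge of color $p$ to an edge of $\hS$ labeled
$p$. The coloring has two properties.
\begin{enumerate}
\item[(i)] The edges at a vertex have distinct colors. If two of them
have types $u,v$ and colors $p,q$, then $\hatm(p,q)=m(u,v)$.
\item[(ii)] If this number is finite, the two edges are consecutive on
a loop of length $2m(u,v)$ given by (R1) or (R2), and the colors on
this loop alternate.
\end{enumerate}
Property (i) holds because $g(a)\in G$. It suffices to check (ii) at
the vertex $1$. For $u\perp v$ it holds because $g_u,g_v$ fix $u,v$.
For $u<v$, the square $1$, $\alpha_u$,
$\alpha_u\alpha_v=\alpha_v\alpha_{u'}$, $\alpha_v$ has colors $u$,
$g_u(v)=v$, $g_v(u')=u$, $v$.

Suppose $\delta(a)=1$, and choose a path in $\Gamma$ from $1$ to $a$.
Its word of colors is trivial in $\hW$, so Tits' moves reduce it to the
empty word. Each move can be performed on the path without changing
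its endpoints. Indeed, a subpath colored $pp$ is a backtrack, by (i).
A subpath colored $pqp\cdots$ of length $\hatm(p,q)$ runs halfway
around the loop that (ii) provides for its first two edges, and it can
be replaced by the other half. Hence $a=1$.
\end{proof}

\subsection{The complex $Y$}\label{ss:Y}
Identify $\Gamma$ with its image under $\delta$, and let $Y$ be the
union of the cells of $\hS$ whose $1$-skeleta lie in $\Gamma$. This
complex is locally finite and $A$ is simply transitive on its vertices,
so the action is proper and cocompact.

\begin{theorem}\label{thm:Y}
The cells of $Y$ at $1$ are the $Z_U$ with $U\subset V$ spherical for
$m$, and $Y$ is CAT($0$).
\end{theorem}

\begin{proof}
The colors at $1$ are the elements of $V$, so no other cells occur.
Conversely, let $U\subset V$ be spherical. Suppose that all colors in
$U$ occur at a vertex $a$, and that $g(a)(v)\in U$. By (i),
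\[U\subset g(a)\St(v)=g(a)g_v\St(v)\subset g(a\alpha_v)V,\]
so all colors in $U$ occur at $a\alpha_v$. By induction, every path
from $1$ with labels in $U$ lies in $\Gamma$. Thus $Z_U\subset Y$.

It follows that $Y$ is locally isometric to the complete reflection
tiling of the Coxeter matrix $m$, which is CAT($0$). By (ii), each
relator loop of $\Gamma$ bounds a $2$-cell, so $Y$ is simply connected.
The Cartan--Hadamard theorem finishes the proof.
\end{proof}

\begin{remark}
Conditions (P) and (C) of \cite[Section 6.1]{DJS2} imply (G1)--(G4),
once the involutions are extended by the identity. So
Lemma~\ref{lem:embed} and Theorem~\ref{thm:Y}, and with them the
linearity argument below, apply to all the groups of that section.
\end{remark}

\subsection{The universal cover of $\Sigma_{\#}$}
We return to the case $V=S_{\#}$.

\begin{proof}[Proof of the Main Theorem, parts (2) and (3)]
By part (1), the $1$-skeleton of $\tS$ is $\Gamma$. Let $C$ be a cell
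at the base vertex. It is a Coxeter cell, and by Lemma~\ref{lem:cells}
its Coxeter matrix is the restriction of $m$ to $E(C)$. So there is an
isometry $C\rightarrow Z_{E(C)}$ that agrees with $\delta$ on the edges
at the base vertex. Use it to pull the edge labels back to $C$.

Both the labels and the colors alternate around each $2$-face of $C$.
Since any two edges of $C$ at a vertex span a $2$-face, agreement of
labels and colors at one vertex implies agreement at its neighbors.
So they agree everywhere, and the isometry extends $\delta$.

An isometry of cells is determined by its effect on vertices. Hence
these isometries and their $A$-translates fit together to give an
equivariant map $\tS\rightarrow Y$. It is injective on vertices by
Lemma~\ref{lem:embed}, and therefore on cells by
Lemma~\ref{lem:cells}. Its image contains every $2$-cell, by
Lemma~\ref{lem:cells} and Theorem~\ref{thm:Y}. This proves (2).

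For (3), $\theta$ is injective and $\hW$ has finite index in
$\hW\rtimes G$. The canonical representation of $\hW$ is faithful
\cite[V.4.4]{Bo}, so the induced representation of $\hW\rtimes G$ is
faithful and finite dimensional.
\end{proof}

\begin{corollary}
$A$ is residually finite and has a torsion-free subgroup $\pi$ of
finite index. For any such $\pi$, the space $Y/\pi$ is a $K(\pi,1)$
obtained from $\tS/\pi$ by adding finitely many cells.
\end{corollary}

\begin{proof}
Finitely generated real linear groups are residually finite (Malcev)
and virtually torsion-free (Selberg). The action of $\pi$ on the
contractible complex $Y$ is free and cocompact.
\end{proof}

\section{Permutohedral tilings}\label{s:permuto}

From now on $\card(S)=n+1\geq3$, every proper subset of $S$ is
spherical, and $\cP$ is the family of proper subsets. Thus $\Sigma$ is
the boundary of a Coxeter cell if $W$ is finite, and is the complete
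tiling of a simplicial Coxeter system otherwise.

\subsection{Maximal blow-ups}
Let $\cR$ contain all members of $\cP$ with at least two elements. Then
$S_{\#}$ consists of the nonempty proper subsets of $S$, and $u\perp v$
never holds. So $m$ is independent of $W$. It defines the right-angled
Coxeter group $W'$ of the $n$-dimensional permutohedron.

\begin{theorem}
For the maximal blow-up, $\tS\cong\Sigma(W',S_{\#})$, and $A$ embeds in
$W'\rtimes\Sym(S)$ with index $(n+1)!$. In particular, for fixed $n$
all these groups are commensurable.
\end{theorem}

\begin{proof}
Let $g_v\in\Sym(S)$ be conjugation by $w_v$ on $v$ and the identity on
$S-v$. The induced permutations of $S_{\#}$ preserve $m$, agree with
the $j_v$ on stars, and satisfy (R0) and (R2). So we may take
$\hV=S_{\#}$, and then $Y=\hS$ by Theorem~\ref{thm:Y}. The spherical
subsets of $S_{\#}$ are the chains, and by \ref{ss:cells}(I) each chain
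is some $E(C)$. Hence $\tS=Y$. Since $A$ is simply transitive on
vertices, its index is the order of the vertex stabilizer $\Sym(S)$.
\end{proof}

This is the content of \cite[Section 7.4]{DJS2}, where the index is
given as $n!$.

\section{Associahedral tilings}\label{s:assoc}

\subsection{The polygon}
Let $S=\{1,\ldots,n+1\}$, and suppose that nonconsecutive generators
commute. The orders $m_i\geq2$ of the products of consecutive
generators form the {\em symbol} $(m_1,\ldots,m_n)$. Let $\cR$ be the
set of proper intervals with at least two elements, assume it is
admissible, and write $X(m_1,\ldots,m_n)$ for $\tS$. As in
\cite[Section 8]{DJS2}, we compare these complexes by asking which
gluing involutions extend to symmetries of a polygon.

Identify $[k,l]\in S_{\#}$ with the diagonal joining $k-1$ and $l+1$ in
a regular polygon with vertices $0,\ldots,n+2$. Its {\em inner side}
is the subpolygon with vertices $k-1,\ldots,l+1$. For distinct
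diagonals, $m(u,v)$ is $\infty$ if they cross and $2$ otherwise. The
maximal intervals in a noncrossing family are separated by gaps, so
\ref{ss:cells}(I) and (II) show inductively that the family is some
$E(C)$. Thus $X$ is a cube complex whose links are the complex of
noncrossing diagonals. Its dual tiles are associahedra.

Call a diagonal {\em short} if it cuts off a triangle, and {\em long}
otherwise. The automorphism group of the link is the dihedral group $D$
of the polygon. To see this, note that an interval with $k$ elements
crosses $k(n+1-k)$ others, so automorphisms permute the short
diagonals. The crossing graph of these is an $(n+3)$-cycle, and every
diagonal is determined by the two short ones it crosses. Also, an
element of $D$ is determined by its effect on the diagonals of one
triangulation, since two of them share an endpoint.

By (A1), conjugation by $w_v$ preserves the two-element subintervals of
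$v$, so it is either trivial or the reversal of $v$. When it is
nontrivial we call $v$ {\em reversed}. Conjugation preserves the
components of the diagram, so by the tables in \cite{Bo} this happens
exactly when $v$ has type $\mathbf{A}_k$, $k\geq2$, or
$\mathbf{I}_2(p)$, $p$ odd. Let $r_v\in D$ be the reflection exchanging
the endpoints of $v$. If $v$ is reversed, $j_v$ acts on $\St(v)$ as
$r_v$ on the inner side and as the identity on the other. Let $F$ be
the set of long reversed diagonals.

\subsection{Isomorphisms}
Let $X'$ be a second such complex of dimension $n$, with data $j'_v$
and $F'$. For $h\in D$, let $h^v$ denote the element of $D$ that agrees
with $j'_{hv}hj_v$ on $\St(v)$, if there is one. It is unique, since
$\St(v)$ contains a triangulation.

\begin{lemma}\label{lem:iso}\leavevmode
\begin{enumerate}
\item[(a)] $X\cong X'$ if and only if there is a nonempty $H\subset D$
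such that $h^v$ exists and lies in $H$ for all $h\in H$ and all $v$.
\item[(b)] $h^v$ exists for all $v$ if and only if $hF=F'$. In that
case, for $v\in F$, we have $h^v=h$ if $h$ takes the inner side of $v$
to that of $hv$, and $h^v=hr_v$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A triple $(a,a',h)$, with $a,a'$ vertices of $X,X'$ and $h\in D$,
maps each cube at $a$ to a cube at $a'$. By Lemma~\ref{lem:cells},
parallel translation in a cube along an edge of type $v$ changes types
by $j_v$. So $(a\alpha_v,a'\alpha'_{hv},h')$ gives the same map on all
cubes containing that edge exactly when $h'=h^v$. Given an isomorphism,
we can therefore take for $H$ the set of maps it induces on links.

Conversely, given $H$, transport one triple along edge paths by this
rule. After a closed path in a maximal cube, the triple defines the
same map on that cube as before. It is therefore unchanged, because
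maximal cubes correspond to triangulations. As $X$ is simply connected,
we obtain a map $X\rightarrow X'$ that is an isomorphism on links. It
is a covering, hence an isomorphism.

(b) On $\St(v)$, each of $j_v$ and $h^{-1}j'_{hv}h$ is the identity or
a {\em flip}, that is, $r_v$ on one side of $v$ only. Two flips compose
to $1$ or $r_v$, according as their sides agree or not. If $v$ is
short, a single flip is also $1$ or $r_v$. If $v$ is long, a single
flip does not extend to $D$: an extension would preserve both sides of
$v$ and so be $1$ or $r_v$, but $r_v$ moves diagonals on both sides.
\end{proof}

\subsection{The classification}
We identify a symbol with its reverse. For $n\geq3$, (A1) forces every
label next to a $2$ to be even. With this restriction, the lists of
finite and simplicial Coxeter groups \cite[Section 6.9]{D} leave
exactly the symbols shown below for $n=3,4$, and the three irreducible
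symbols shown for $n\geq5$.

\begin{theorem}\label{thm:assoc}\leavevmode
\begin{enumerate}
\item[(1)] For $n=2$, all the complexes are isomorphic to $X(2,2)$,
which is dual to the tiling of the hyperbolic plane by right-angled
pentagons.
\item[(2)] For $n=3$ there are five isomorphism classes:
\[\begin{array}{l|c}
\mbox{symbols}&\card(F)\\ \hline
\mbox{all labels even}&0\\
(4,3,4),\ (2,4,3)&1\\
(4,3,3),\ (4,3,5)&2\\
(3,4,3)&2\\
(3,3,3),\ (5,3,3),\ (3,5,3),\ (5,3,5)&3
\end{array}\]
\item[(3)] For $n=4$ there are nine. (The words record $F$, as
explained in the proof.)
\[\begin{array}{l|c||l|c}
\mbox{all labels even}&0000000&(4,3,3,3)&0011111\\
(3,4,2,p),\ \mbox{$p$ even}&1000000&(5,3,3,5)&1011101\\
(4,3,3,4),\ (2,4,3,3)&0011100&(5,3,3,3)&1011111\\
(3,3,4,3)&1110001&(3,3,3,3)&1111111\\
(5,3,3,4)&1011100&&
\end{array}\]
\item[(4)] For $n\geq5$, no two of $X(3,\ldots,3)$,
$X(4,3,\ldots,3)$ and $X(4,3,\ldots,3,4)$ are isomorphic.
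\end{enumerate}
\end{theorem}

\begin{proof}
We abbreviate $[2,4]$ to $234$, and so on. The isomorphisms come from
the following choices in Lemma~\ref{lem:iso}(a).
\begin{itemize}
\item If $F=F'$ is empty or contains all long diagonals, take $H=D$.
This includes the case $n=2$.
\item For the symbols $(3,4,2,p)$, take $H=\{1\}$.
\item From $(4,3,4)$ to $(2,4,3)$, and from $(4,3,3,4)$ to
$(2,4,3,3)$, let $H$ consist of the rotation $i\mapsto i+1$. It matches
the reversed diagonals and their inner sides.
\item From $(4,3,3)$ to $(4,3,5)$, take $H=\{1,r_{234}\}$. Here
$F=F'=\{23,34\}$, and $r_{234}$ exchanges these diagonals together with
their inner sides. Thus $h^v=h$, except that $h^{234}=hr_{234}$.
\end{itemize}

If $X\cong X'$, then $F$ and $F'$ lie in the same $D$-orbit. In (4)
their cardinalities are $\binom{n+1}{2}-3$, $\binom{n}{2}-1$ and
$\binom{n-1}{2}$, which are distinct. In (3), $D$ acts dihedrally on
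the cycle of long diagonals $12,123,23,234,34,345,45$, as one sees by
sending $[k,l]$ to $k+l$ modulo $7$. The table gives the characteristic
function of $F$ on this cycle for the first symbol in each class, and
no two of the words differ by a rotation or reflection.

In (2) it remains to separate $X=X(3,4,3)$ from $X'=X(4,3,5)$. Here
$F=\{12,34\}$ and $F'=\{23,34\}$. Suppose $H$ exists, and let $h\in H$.
The inner sides of $12$ and $34$ share two vertices of the hexagon,
whereas those of $23$ and $34$ share three. So $h$ fails to match inner
sides at some $v\in F$, and $hr_v\in H$. Then $hr_vF=F'=hF$. This is
impossible, because $r_v$ exchanges the other two long diagonals, and
exactly one of them lies in $F$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:assoc} agrees with \cite[Section 8.5]{DJS2} except for
$n=3$. There $X(3,4,3)$ is placed in the class of $X(4,3,3)$ and
$X(4,3,5)$. The last paragraph of the proof shows that it forms a class
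of its own.
\end{remark}

\end{document}
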